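\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,latexsym,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{oldtheorem}{Theorem A}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\begin{document}
\small

\title{\bf On the largest projection body of a symmetric convex body in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize We study Schneider's problem of maximizing $P(K)=V(\Pi K)/V(K)^2$ over centrally symmetric convex bodies in $\R^3$, where Brannen has conjectured that the maximum is 9. We prove that every such body satisfies $\Pi^2K\subseteq\frac{21}{2}V(K)K$, and that the constant cannot be replaced by $9.66$. This lowers the upper bound for $P(K)$ from 12 to $10.5$. We also prove the conjectured bound 9, with its equality cases, when the surface area measure of $K$ is concentrated on the boundary of a convex cone and its reflection. This covers all symmetric polytopes with at most ten facets and all order intervals. A related argument covers all symmetric bodies of revolution. The full conjecture remains open.
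\end{abstract}

\section{Introduction}
Throughout, $K$ denotes a convex body in $\R^d$, with volume $V(K)$, support function $h_K$ and surface area measure $S_K$. We write $V_k$ for $k$-dimensional volume, and we call $K$ \emph{symmetric} if $K=-K$. The \emph{projection body} $\Pi K$ records the volumes of the shadows of $K$:
$$h_{\Pi K}(u)=V_{d-1}(K|u^{\bot})=\frac12\int_{S^{d-1}}|\langle u,v\rangle|\,dS_K(v)\ ,\quad u\in S^{d-1}\ .$$
It is a zonoid, that is, a limit of finite Minkowski sums of segments. Our general reference is \cite{Sch1}. By a result of Petty \cite{Pe}, the ratio
$$P(K):=\frac{V(\Pi K)}{V(K)^{d-1}}$$
is an affine invariant. It is also continuous in the Hausdorff metric.

Petty's conjecture that ellipsoids minimize $P$ has recently been proved, by Chen, Feng, Li, Xi and Xu \cite{CFLXX} for $d=3$ and in the preprint \cite{OAI} for $d\geq4$. It is also shown in \cite{CFLXX} that $P(K)\leq18$ for all convex bodies in $\R^3$. Feng, Hu, Liu and Xu \cite{FHLX} proved that only tetrahedra attain this value, and that simplices are not maximizers when $d\geq9$.

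The maximum problem was originally posed by Schneider \cite{Sch2} for symmetric bodies, and in this form it is unsolved already in $\R^3$. Schneider expected the answer $2^d$. Brannen \cite{Br1} found counterexamples and proposed another maximizer (see also \cite{Br2}), which for $d=3$ is the octahedron.

\begin{conjecture}[Brannen]\label{conj}
Every symmetric convex body $K$ in $\R^3$ satisfies $P(K)\leq9$.
\end{conjecture}

Saroglou \cite{Sa1} determined the maximum of $P$ among three-dimensional zonoids, among cones and among double cones. By a \emph{symmetric double cone} we mean a body $\textnormal{conv}(D\cup\{p,-p\})$, where $D$ is a symmetric planar convex body and $p$ lies outside its plane. Each of these has $P=9$, so the conjectured maximizers form an infinite-dimensional family.

For arbitrary symmetric bodies in $\R^3$, an inequality of Lutwak, Yang and Zhang \cite{LYZ} gives $P(K)\leq12\sqrt2$. The best estimate that we know of is $P(K)\leq12$, which is implicit in \cite{CFLXX}. There $V(\Pi K)$ is written as $b/3+c$ with $c\leq9V(K)^2$, and the two functionals $b,c$ coincide on symmetric bodies (see \cite[Section 2]{FHLX}).

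A finer question was raised by Saroglou \cite{Sa2}. Write $\Pi^2K=\Pi(\Pi K)$. He proved the following.

\begin{oldtheorem}
Every symmetric convex body $K$ in $\R^3$ satisfies $\Pi^2K\supseteq6V(K)K$. If $K$ is also a zonoid, then $\Pi^2K\subseteq8V(K)K$. Neither constant can be improved.
\end{oldtheorem}

This leaves open the following case of \cite[Problem 1.1]{Sa2}.

\begin{problem}\label{problem}
Find the least $a$ such that $\Pi^2K\subseteq aV(K)K$ for all symmetric convex bodies $K$ in $\R^3$. Equivalently, find the supremum of
$$M(K):=\max_{\nu\in S^2}\frac{h_{\Pi^2K}(\nu)}{h_K(\nu)V(K)}\ .$$
\end{problem}

Since $P(K)\leq M(K)$, an upper bound in Problem \ref{problem} is also an upper bound in Schneider's problem. Our first theorem applies to all symmetric bodies.

\begin{theorem}\label{thm-inclusion}
Let $K$ be a symmetric convex body in $\R^3$. Then
$$\Pi^2K\subseteq\frac{21}{2}\,V(K)\,K\ ,\qquad\textnormal{and hence}\qquad P(K)\leq\frac{21}{2}\ .$$
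On the other hand, there is a symmetric polytope $K$ with eight facets for which $M(K)\geq3528/365>9.66$.
\end{theorem}

The other two theorems give the sharp constant of Conjecture \ref{conj} in classes that contain the conjectured maximizers. Call a closed convex cone in $\R^3$ \emph{proper} if it has interior points and contains no line.

\begin{theorem}\label{thm-cone}
Let $K$ be a symmetric convex body in $\R^3$. Suppose that $S_K$ is concentrated on $\partial C\cup(-\partial C)$ for some proper cone $C$. Then $P(K)\leq9$, with equality if and only if $K$ is a symmetric double cone.
\end{theorem}

The hypothesis restricts only the directions of the normals. For a polytope, the areas of the facets are arbitrary and the facets need not have a common vertex.

\begin{corollary}\label{cor}
The conclusion of Theorem \ref{thm-cone} holds for:\\
(i) every symmetric polytope in $\R^3$ with at most ten facets;\\
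(ii) every order interval $(C-p)\cap(p-C)$, where $C$ is a proper cone and $p\in\textnormal{int}\,C$.
\end{corollary}

\begin{theorem}\label{thm-revolution}
Let $D$ be a symmetric planar convex body, with norm $\|\cdot\|_D$. Let $g:[0,1]\to[0,\infty)$ be continuous, concave and non-increasing, with $g(0)>0$, and set
$$K=\{(x,z)\in D\times\R:\ |z|\leq g(\|x\|_D)\}\ .$$
Then $P(K)\leq9$, with equality if and only if $g(r)=g(0)(1-r)$. In particular, Conjecture \ref{conj} holds for symmetric bodies of revolution.
\end{theorem}

We do not prove Conjecture \ref{conj} in full, and we do not find the exact constant in Problem \ref{problem}. The two questions now stand as follows.
\begin{itemize}
\item The maximum of $P$ over symmetric bodies in $\R^3$ lies in $[9,10.5]$, instead of $[9,12]$. A polytope violating Conjecture \ref{conj} needs at least twelve facets.
\item The constant in Problem \ref{problem} lies in $(9.66,10.5]$. In particular it exceeds 9. Thus Conjecture \ref{conj} cannot be deduced from a uniform inclusion of this kind, as the sharp bound for zonoids is deduced from Theorem A.
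\end{itemize}

\section{Auxiliary facts}
For a symmetric convex body $K$ in $\R^3$, Fubini's theorem gives
$$V(\Pi K)=\frac13\int h_{\Pi K}\,dS_{\Pi K}=\frac13\int h_{\Pi^2K}\,dS_K\leq M(K)V(K)\cdot\frac13\int h_K\,dS_K\ .$$
This is the inequality $P(K)\leq M(K)$ of \cite[Section 2]{Sa2}.

Our remaining tools are two-dimensional. For non-empty compact convex sets $A,B\subseteq\R^2$, the mixed area is
\begin{equation}\label{mixed}
V(A,B)=\frac12\int_{S^1}h_A\,dS_B=\frac12\int_0^{2\pi}(h_Ah_B-h_A'h_B')\,d\theta\ .
\end{equation}
It is symmetric and non-negative, and it is monotone and Minkowski linear in each variable. We shall use the inequalities of Minkowski and of Rogers and Shephard (see \cite{Sch1}), which in the plane read
\begin{equation}\label{classical}
V(A,B)^2\geq V_2(A)V_2(B)\ ,\qquad V(A,-A)\leq2V_2(A)\ .
\end{equation}
Define
$$Q(A,B):=\tfrac12\big(V(-A,B)-V(A,B)\big)\ .$$

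\begin{lemma}\label{lemma-odd}
We have $Q(B,B)\geq0$ and $Q(A,B)^2\leq\frac12V_2(A)\,Q(B,B)$.
\end{lemma}
Proof. Let $k_A,k_B$ be the odd parts of $h_A,h_B$. By (\ref{mixed}),
$$Q(A,B)=\frac12\int_0^{2\pi}(k_A'k_B'-k_Ak_B)\,d\theta\ .$$
Odd functions on $S^1$ have mean zero, so this bilinear form is positive semidefinite by Wirtinger's inequality. Hence $Q(B,B)\geq 0$ and $Q(A,B)^2\leq Q(A,A)Q(B,B)$. Finally, $Q(A,A)\leq V_2(A)/2$ by (\ref{classical}). $\Box$
\\

For a convex body $K$ in $\R^3=\R^2\times\R$, write
$$K_y=\{x\in\R^2:(x,y)\in K\}\ ,\qquad a(y)=V_2(K_y)\ .$$
On the interval where the sections are non-empty, we have
\begin{equation}\label{concave}
K_{(1-t)y+ts}\supseteq(1-t)K_y+tK_s\ ,\qquad t\in[0,1]\ .
\end{equation}
Consequently $y\mapsto V(K_y,B)$ is concave there, for each $B$. The function $\sqrt a$ is concave and continuous on the same interval, so $a$ is absolutely continuous.

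\begin{lemma}\label{lemma-tangent}
If $K_y$ and $K_s$ are non-empty and $a$ is differentiable at $y$, then
$$2V(K_y,K_s)\leq2a(y)+(s-y)a'(y)\ .$$
\end{lemma}
Proof. Taking areas in (\ref{concave}), we get
$$a(y+t(s-y))\geq(1-t)^2a(y)+2t(1-t)V(K_y,K_s)+t^2a(s)\ .$$
The two sides agree at $t=0$, so we may compare their derivatives there. $\Box$

\section{Formulas for $\Pi K$ and $\Pi^2K$}
Let $K$ be a symmetric convex body in $\R^3$ and set $h=h_K(e_3)$. The Minkowski integral of its sections, also called its fiber body, is the planar convex body $F$ defined by
$$h_F=\int_{-h}^{h}h_{K_y}\,dy\ .$$
It is symmetric, because $K_{-y}=-K_y$. Let $\theta,\theta'$ be orthogonal unit vectors in $e_3^{\bot}$. The area of $K|\theta^{\bot}$ is the integral of the widths of the sections in the direction $\theta'$, so $h_{\Pi K}(\theta)=2h_F(\theta')$. Thus $(\Pi K)|e_3^{\bot}$ is a rotated copy of $2F$, and
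\begin{equation}\label{fiber}
\frac{h_{\Pi^2K}(e_3)}{h_K(e_3)V(K)}=\frac{4V_2(F)}{h\,V(K)}\ .
\end{equation}

We turn to the volume of $\Pi K$. For a finite, compactly supported Borel measure $\mu$ on $\R^3$, put
$$\Phi(\mu):=\frac16\iiint|\det(v_1,v_2,v_3)|\,d\mu(v_1)\,d\mu(v_2)\,d\mu(v_3)\ .$$
We say that $\mu$ \emph{represents} $K$ if $\int f\,d\mu=\frac12\int f\,dS_K$ for every even, continuous, positively 1-homogeneous function $f$. In that case $h_{\Pi K}(x)=\int|\langle x,v\rangle|\,d\mu(v)$. The volume formula for zonoids (see \cite{Sch1}) and the identity $\int h_K\,dS_K=3V(K)$ then give
\begin{equation}\label{represent}
V(\Pi K)=8\Phi(\mu)\ ,\qquad\int h_K\,d\mu=\frac32V(K)\ .
\end{equation}

When $\mu$ lives on a convex curve, the signs of the determinants are known and $\Phi(\mu)$ becomes an area. For the lateral normals of a pyramid, this computation is carried out in \cite[Section 3]{FHLX}; cones were treated earlier in \cite{Sa1}. Similar formulas are classical for convex hulls of convex curves (see \cite{ALM} and the references there). We write $[u,v]=\det(u,v)$ for $u,v\in\R^2$.

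\begin{lemma}\label{lemma-cyclic}
Let $\Omega$ be a planar convex body with $0\in\textnormal{int}\,\Omega$. Let $U$ be a random vector with values in $\partial\Omega$ and with $\E U=0$. Let $\mu$ be the law of $(U,1)$, and assume that $\Phi(\mu)>0$. Then there is a planar convex body $W$ such that
$$2V(A,W)=\E\,h_A(U)\quad\textnormal{for all }A\ ,\qquad\textnormal{and}\qquad\Phi(\mu)=2V_2(W)\ .$$
If $U$ is symmetrically distributed and $U'$ is an independent copy of $U$, then also $\E|[U,U']|=8V_2(W)$.
\end{lemma}
Proof. Using the quantile function of the polar angle of $U$, choose $u:[0,1)\to\partial\Omega$ which maps Lebesgue measure to the law of $U$ and whose polar angle is non-decreasing in $[0,2\pi)$. Extend $u$ with period 1 and set $\gamma(t)=\int_0^tu$.

The curve $\gamma$ is closed, since $\E U=0$. Its tangent turns monotonically through one revolution, so it is convex. It is not contained in a line, since $\Phi(\mu)>0$. Let $W$ be the region it bounds, rotated counterclockwise by a right angle. The boundary of $W$ has outer normal $u(t)/|u(t)|$ and length element $|u(t)|\,dt$. The first identity now follows from (\ref{mixed}).

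For $0\leq r<s<t<1$, the points $u(r),u(s),u(t)$ appear in counterclockwise order on $\partial\Omega$. The determinant of $(u(r),1),(u(s),1),(u(t),1)$ is therefore non-negative. Expanding it, we obtain
\begin{eqnarray*}
\Phi(\mu)&=&\iiint_{0\leq r<s<t<1}\big([u(s),u(t)]+[u(t),u(r)]+[u(r),u(s)]\big)\,dr\,ds\,dt\\
&=&\int_0^1\iint_{p<s<t<p+1}[u(s),u(t)]\,ds\,dt\,dp\\
&=&\int_0^1\int_p^{p+1}[\gamma(t)-\gamma(p),\gamma'(t)]\,dt\,dp\ =\ 2V_2(W)\ .
\end{eqnarray*}

If $U$ is symmetrically distributed, then $S_W$ is even, and we may translate $W$ so that it is symmetric. Measuring the width of $W$ along its boundary gives $h_W(v)=\frac14\E|[U',v]|$. Hence $2V_2(W)=\E\,h_W(U)=\frac14\E|[U,U']|$. $\Box$

\section{Upper inclusion}
We prove Theorem \ref{thm-inclusion} by comparing all sections of $K$ with the section at half height. The upper sections are controlled by Lemma \ref{lemma-tangent}. The sections near the bottom are compared with their reflections through Lemma \ref{lemma-odd}.

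Let $K$ be symmetric, with $h_K(e_3)=1$. Set
$$G=K_{1/2}\ ,\qquad \Delta=\tfrac12\big(G+(-G)\big)\ ,\qquad b(y)=V(K_y,G)\ ,\qquad m=\frac12\int_{-1}^1b(y)\,dy\ ,$$
and assume that $V_2(\Delta)=1$. The function $b$ is concave and non-negative on $[-1,1]$. Since $K_{-1/2}=-G$, we have $b(1/2)+b(-1/2)=2V_2(\Delta)=2$. We may therefore write
\begin{equation}\label{values}
b(1/2)=1-\kappa\ ,\qquad b(-1/2)=1+\kappa\ ,\qquad b(0)=1+\varepsilon\ .
\end{equation}
Here $\kappa=Q(G,G)\geq0$ by Lemma \ref{lemma-odd}, and $\varepsilon\geq0$ by concavity.

\begin{lemma}\label{lemma-area}
With this notation, $V_2(F)\leq7m-3$.
\end{lemma}
Proof. Since $F$ is symmetric, $V(F,\Delta)=V(F,G)=2m$. Minkowski's inequality gives $V_2(F)\leq4m^2$.

The function $e(y)=(b(y)+b(-y))/2$ is even, concave and non-negative. It satisfies $e(1/2)=1$ and $\int_0^1e=m$. Jensen's inequality gives $m\leq1$. Moreover, $e\geq1$ on $[0,1/2]$ and $e(y)\geq2(1-y)$ on $[1/2,1]$, so $m\geq3/4$. Therefore $(4m-3)(m-1)\leq0$, that is, $4m^2\leq7m-3$. $\Box$

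\begin{lemma}\label{lemma-volume}
With the same notation, $\displaystyle3\int_0^1a(y)\,dy\geq4m-\frac{12}{7}$.
\end{lemma}
Proof. Fix $\eta=19/10$ and define the positive weights
$$\omega(y)=1-\eta\max\{y-\tfrac23,0\}\ \ \textnormal{on }[0,1]\ ,\qquad w(y)=\eta\,(4y-\tfrac52)\ \ \textnormal{on }[\tfrac23,1]\ .$$
The function $3\omega+(y-\frac12)\omega'$ equals $3$ on $(0,\frac23)$ and $3-w$ on $(\frac23,1)$. Apply Lemma \ref{lemma-tangent} with $s=1/2$, multiply by $\omega$ and integrate by parts. This gives
$$2\int_0^1\omega b\leq3\int_0^1a-\int_{2/3}^1wa-\frac{a(0)}2-\frac{\omega(1)a(1)}2\ .$$
The section $K_0$ is symmetric and contains $\Delta$, by (\ref{concave}). Hence $a(0)\geq V(K_0,\Delta)=b(0)$, and so
\begin{equation}\label{upper-half}
3\int_0^1a\geq2\int_0^1\omega b+\int_{2/3}^1wa+\frac{b(0)}2\ .
\end{equation}

Next, $b(-y)-b(y)=2Q(K_y,G)$. For $y\in[\frac23,1]$, Lemma \ref{lemma-odd} and the arithmetic-geometric mean inequality yield
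$$2b(-y)-2b(y)\leq2\sqrt{2\kappa\,a(y)}\leq w(y)a(y)+\frac{2\kappa}{w(y)}\ .$$
Since $\int_{2/3}^12/w=(\log3)/\eta$, it follows that
\begin{equation}\label{bottom}
2\int_{-1}^{-2/3}b\leq2\int_{2/3}^1b+\int_{2/3}^1wa+\frac{\log3}{\eta}\,\kappa\ .
\end{equation}
Recall that $4m=2\int_{-1}^1b$. When we combine (\ref{upper-half}) and (\ref{bottom}), the terms containing $wa$ cancel, and we get
\begin{equation}\label{only-b}
4m-3\int_0^1a\leq2\int_{-2/3}^{0}b+2\int_{2/3}^1b+2\int_{2/3}^1(1-\omega)b-\frac{b(0)}2+\frac{\log3}{\eta}\,\kappa\ .
\end{equation}

It remains to use the concavity of $b$. By (\ref{values}), the affine function $\ell(y)=1+\varepsilon-2(\kappa+\varepsilon)y$ agrees with $b$ at $0$ and at $1/2$. Thus $b\leq\ell$ outside $(0,1/2)$, which gives
\begin{eqnarray*}
2\int_{-1/3}^0b+2\int_{2/3}^1b&\leq&\frac23\,\ell\Big(-\frac16\Big)+\frac23\,\ell\Big(\frac56\Big)\ =\ \frac43+\frac{4\varepsilon}9-\frac{8\kappa}9\ ,\\
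2\int_{2/3}^1(1-\omega)b&\leq&\frac{\eta}9\,\ell\Big(\frac89\Big)\ =\ \frac{\eta}9\Big(1-\frac{7\varepsilon}9-\frac{16\kappa}9\Big)\ .
\end{eqnarray*}
On the remaining interval, Jensen's inequality gives
$$2\int_{-2/3}^{-1/3}b\leq\frac23\,b\Big(-\frac12\Big)=\frac23(1+\kappa)\ .$$
Substituting these three estimates into (\ref{only-b}), we arrive at
$$4m-3\int_0^1a\leq\frac32+\frac{\eta}9-\Big(\frac1{18}+\frac{7\eta}{81}\Big)\varepsilon-\Big(\frac29+\frac{16\eta}{81}-\frac{\log3}{\eta}\Big)\kappa\ .$$
The last bracket is positive, because $\frac29+\frac{16\eta}{81}=\frac{242}{405}>0.59$ and $\frac{\log3}{\eta}<\frac{11}{19}<0.58$. The right-hand side is therefore at most $\frac32+\frac{19}{90}=\frac{77}{45}<\frac{12}7$. $\Box$
\\
\\
Proof of Theorem \ref{thm-inclusion}:\\
After a rotation, it suffices to bound the ratio in (\ref{fiber}). That ratio is unchanged by the maps $(x,y)\mapsto(\lambda_1x,\lambda_2y)$ with $\lambda_1,\lambda_2>0$. We may therefore assume that $h_K(e_3)=1$ and $V_2(\Delta)=1$. Lemmas \ref{lemma-volume} and \ref{lemma-area} give
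$$V(K)=2\int_0^1a\geq\frac8{21}(7m-3)\geq\frac8{21}V_2(F)\ .$$
By (\ref{fiber}), $P(K)\leq M(K)\leq21/2$.

For the example, take
$$K=\Big\{(x_1,x_2,y):\ |x_1|\leq\tfrac12,\ \ |x_2|\leq\tfrac12,\ \ |y-x_1-x_2|\leq\tfrac12,\ \ |y|\leq\tfrac56\Big\}\ .$$
In the coordinates $x_1$, $x_2$, $x_3=y-x_1-x_2$, this is a unit cube with two opposite corners of edge length $2/3$ cut off. The change of coordinates preserves volume, so $V(K)=1-\frac13(\frac23)^3=\frac{73}{81}$.

All sections $K_y$ have their edge normals among $\pm e_1,\pm e_2,\pm(e_1+e_2)$. The same is then true of $F$. On $K_y$, each of the functions $x_1$, $x_2$, $x_1+x_2$ ranges over an interval of length $\min\{1,\frac32-|y|\}$. The integral of this length over $[-\frac56,\frac56]$ is $\frac{14}9$. Hence
$$F=\Big\{x\in\R^2:\ |x_1|,\ |x_2|,\ |x_1+x_2|\leq\tfrac79\Big\}\ ,\qquad V_2(F)=\frac34\Big(\frac{14}9\Big)^2=\frac{49}{27}\ .$$
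By (\ref{fiber}), $M(K)\geq4\cdot\frac{49}{27}\cdot\frac65\cdot\frac{81}{73}=\frac{3528}{365}$. $\Box$

\section{Slicing and sharp upper bounds}
Theorem \ref{thm-cone} is a special case of an isoperimetric inequality in which the body and the measure are chosen independently.

\begin{proposition}\label{prop-iso}
Let $C$ be a proper cone and let $\mu$ be a finite Borel measure on $\partial C\cap S^2$ with $\Phi(\mu)>0$. Then every symmetric convex body $L$ in $\R^3$ satisfies
\begin{equation}\label{iso}
3\,V(L)\,\Phi(\mu)\leq\Big(\int h_L\,d\mu\Big)^3\ .
\end{equation}
If equality holds, then $L$ is a symmetric double cone.
\end{proposition}
Proof. The vector $\bar v=\int v\,d\mu(v)$ lies in the interior of $C$. Otherwise $\mu$ would be concentrated on a supporting plane of $C$, and $\Phi(\mu)$ would vanish.

Choose a linear functional $f$ that is positive on $C\setminus\{0\}$. Then choose $T\in SL_3$ mapping $\ker f$ onto $e_3^{\bot}$ and $\bar v$ to a positive multiple of $e_3$. Neither side of (\ref{iso}) changes if we push $\mu$ forward by $T$ and replace $L$ by $T^{-t}L$. We may thus assume that $\bar v$ is a positive multiple of $e_3$ and that $\langle v,e_3\rangle>0$ on $C\setminus\{0\}$.

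By homogeneity, neither side changes if we move the mass at $v$ to $v/\langle v,e_3\rangle$ and multiply it by $\langle v,e_3\rangle$. Both sides are of degree three in $\mu$, so we may also normalize the total mass. Now $\mu$ is the law of $(U,1)$, where $\E U=0$ and $U$ takes its values on the boundary of $\Omega=\{u:(u,1)\in C\}$. Let $W$ be the body given by Lemma \ref{lemma-cyclic}, and set $H=\int h_L\,d\mu$.

If the section $L_z$ is non-empty, then $h_{L_z}(u)+z\leq h_L(u,1)$ for every $u\in\R^2$. Taking expectations, we obtain
$$0\leq2V(L_z,W)\leq H-z\ .$$
So $L_z$ is empty for $z>H$, and Minkowski's inequality gives
\begin{equation}\label{slice}
V_2(L_z)\leq\frac{(H-z)^2}{4V_2(W)}=\frac{(H-z)^2}{2\Phi(\mu)}\ ,\qquad0\leq z\leq H\ .
\end{equation}
Since $L$ is symmetric, half of its volume lies above the plane $z=0$. Therefore
$$V(L)=2\int_0^HV_2(L_z)\,dz\leq\frac{H^3}{3\Phi(\mu)}\ ,$$
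which is (\ref{iso}).

Suppose that equality holds. Then (\ref{slice}) is an equality for almost all $z\in[0,H]$. It follows that $L$ contains a point $p$ at height $H$ and, by continuity, that $V_2(L_0)=H^2/(2\Phi(\mu))$. The double cone with base $L_0\times\{0\}$ and apices $\pm p$ is contained in $L$. Its volume is $\frac23HV_2(L_0)=V(L)$, so it equals $L$. $\Box$
\\
\\
Proof of Theorem \ref{thm-revolution}:\\
We may assume that $V_2(D)=1$. Let $X$ be uniformly distributed in $D$, and put $R=\|X\|_D$ and $U=\nabla\|\cdot\|_D(X)$. Then $R$ has density $2r$ on $[0,1]$. The vector $U$ is symmetrically distributed on the boundary of the polar body $D^{\circ}$. It is independent of $R$, because the gradient of a norm is 0-homogeneous. By the coarea formula,
$$\E\,h_A(U)=\frac12\int h_A\,dS_D=2V(A,\tfrac12D)$$
for every $A$. Hence the body $W$ of Lemma \ref{lemma-cyclic} is a translate of $\frac12D$, and $V_2(W)=\frac14$.

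Let $(R_i,U_i)$, $i=1,2,3$, be independent copies of $(R,U)$, and define
$$N(t_1,t_2,t_3)=\E\,\big|t_1[U_2,U_3]+t_2[U_3,U_1]+t_3[U_1,U_2]\big|\ .$$
The function $N$ is convex and positively homogeneous. Permuting the $U_i$, or changing their signs, shows that $N$ is invariant under permutations and sign changes of its arguments. Lemma \ref{lemma-cyclic} gives $N(1,0,0)=2$ and $N(1,1,1)=3$. Since $(1,1,0)$ is the midpoint of $(1,1,1)$ and $(1,1,-1)$, we also have $N(1,1,0)\leq3$. Thus, for $t_1\geq t_2\geq t_3\geq0$,
$$N(t_1,t_2,t_3)\leq2(t_1-t_2)+3(t_2-t_3)+3t_3=2t_1+t_2\ .$$
In symmetric form, for all $t_1,t_2,t_3\geq0$,
\begin{equation}\label{norm}
N(t_1,t_2,t_3)\leq\sum_{i<j}\max\{t_i,t_j\}\ .
\end{equation}

Set
$$\alpha=2\int_0^1g(r)\,dr\ ,\qquad\beta=12\int_0^1r^2g(r)\,dr\ .$$
We claim that
\begin{equation}\label{alpha-beta}
V(\Pi K)\leq4\alpha\beta\ .
\end{equation}
By approximation, it suffices to prove this when $g$ is Lipschitz and $g(1)=0$. The function $\rho=-g'$ is then bounded, non-negative and non-decreasing. The upper half of $\partial K$ is the graph of $g(\|x\|_D)$, so the law $\mu$ of $(\rho(R)U,1)$ represents $K$. Write $\rho_i=\rho(R_i)$. Conditioning on the $R_i$ and using (\ref{norm}), we get
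$$6\Phi(\mu)=\E\,N(\rho_2\rho_3,\rho_3\rho_1,\rho_1\rho_2)\leq3\,\E\rho_3\cdot\E\max\{\rho_1,\rho_2\}\ .$$
Since $\rho$ is non-decreasing and $\max\{R_1,R_2\}$ has density $4r^3$, integration by parts gives
$$\E\rho_3=\int_0^12r\rho(r)\,dr=\alpha\ ,\qquad\E\max\{\rho_1,\rho_2\}=\int_0^14r^3\rho(r)\,dr=\beta\ .$$
Together with (\ref{represent}), this proves (\ref{alpha-beta}).

Return to a general $g$. We have $V(K)=4\int_0^1rg(r)\,dr$. The polynomial $\varphi(r)=r^2(1-r)^2$ satisfies $\varphi''=2-12r+12r^2$, so
$$3V(K)-\alpha-\beta=-\int_0^1\varphi''g\,dr=\int_{(0,1)}\varphi\,d(-g')\geq0\ .$$
Consequently
$$V(\Pi K)\leq4\alpha\beta\leq(\alpha+\beta)^2\leq9V(K)^2\ .$$

If equality holds, then $g$ is affine and $\alpha=\beta$. For an affine $g$ one has $\beta-\alpha=2g(1)$, so $g(r)=g(0)(1-r)$. Conversely, if $g(r)=1-r$, then $6\Phi(\mu)=N(1,1,1)=3$ and $V(K)=2/3$, so $P(K)=9$. By affine invariance, $P=9$ for every symmetric double cone. $\Box$
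\\
\\
Proof of Theorem \ref{thm-cone}:\\
The measure $S_K$ is even and $C\cap(-C)=\{0\}$. Hence the restriction $\mu$ of $S_K$ to $\partial C$ represents $K$. Applying (\ref{represent}) and Proposition \ref{prop-iso} with $L=K$, we find
$$\frac38\,V(K)\,V(\Pi K)\leq\Big(\frac32V(K)\Big)^3\ ,$$
that is, $P(K)\leq9$. By the same proposition, equality forces $K$ to be a symmetric double cone. The converse was verified at the end of the preceding proof. $\Box$
\\
\\
Proof of Corollary \ref{cor}:\\
(i) The quadratic forms on $\R^3$ make up a six-dimensional space, and there are at most five pairs of opposite facet normals. Hence some non-zero quadratic form $q$ vanishes on all the normals. If $q$ is non-degenerate, then it is indefinite, and its zero set is $\partial C\cup(-\partial C)$ for an elliptic cone $C$.

If $q$ is degenerate, its zero set is contained in the union of two distinct planes. In a suitable basis $v_1,v_2,v_3$, these planes are $\textnormal{span}\{v_1,v_3\}$ and $\textnormal{span}\{v_2,v_3\}$. Every normal is then a multiple of $v_3$, of $v_1+tv_3$ or of $v_2+tv_3$, and only finitely many values of $t$ occur. Choose $t_0$ smaller than all of them, and let $C$ be the proper cone generated by $v_1+t_0v_3$, $v_2+t_0v_3$ and $v_3$. All the normals lie in $\partial C\cup(-\partial C)$. In both cases Theorem \ref{thm-cone} applies.

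(ii) Let $C^*=\{v:\langle v,x\rangle\geq0\textnormal{ for all }x\in C\}$, which is again a proper cone. Consider a boundary point of $(C-p)\cap(p-C)$ that differs from $\pm p$ and has a unique outer unit normal. It lies on the boundary of $C-p$ or of $p-C$, and it is not the apex. A supporting plane of that cone at this point contains a boundary ray of the cone, so the normal belongs to $\partial C^*\cup(-\partial C^*)$. Almost every boundary point is of this kind. Hence Theorem \ref{thm-cone} applies with the cone $C^*$. $\Box$

\end{document}
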